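\documentclass[notitlepage,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Cracking and dynamical stability of isotropic and anisotropic relativistic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact radial force that a local density perturbation produces in a relativistic sphere with barotropic equations of state $P=P(\rho)$ and $P_\perp=P_\perp(\rho)$. Every such sphere both cracks and overturns under every mass-preserving perturbation confined to a sufficiently thin shell, whatever its amplitude. For thick shells, cracking characterizes dynamical stability: the number of growing radial modes equals the largest number of disjoint shells that admit arbitrarily small mass-preserving perturbations \emph{without} cracking or overturning. In linear evolution, cracks recur forever in a stable sphere and generically disappear in finite time in an unstable one. We also evaluate the pointwise cracking indicator of Gonz\'alez, Navarro and N\'u\~nez in closed form. It cannot change sign if $P/\rho\le 2/3$ in an isotropic sphere, or if $P/\rho\le 1/6$ in an anisotropic sphere with decreasing density and radial pressure. Both constants are sharp.
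\end{abstract}

\section{Introduction}

An equilibrium model of a compact object is useful only if we know how it responds to disturbances. For radial disturbances the standard answer is Chandrasekhar's theory of pulsations \cite{Chandra,BTM}. It has been extended to anisotropic matter \cite{DevGleiser}, and for perfect fluids its growing modes can be counted from the mass--radius curve \cite{HadzicLin}.

A second approach, due to Herrera and collaborators \cite{Herrera,DiPrisco}, examines the force at the instant when equilibrium is lost. The sphere \emph{cracks} if an inner region is pulled inward while an outer one is pushed outward, and it \emph{overturns} in the opposite case. For constant density perturbations, Abreu, Hern\'andez and N\'u\~nez \cite{AHN} obtained a widely used criterion in terms of the two sound speeds. Gonz\'alez, Navarro and N\'u\~nez \cite{GNN} then considered perturbations of compact support. They introduced a pointwise indicator and concluded from examples that isotropic spheres can crack, while some anisotropic ones cease to do so. Their indicator has since been evaluated on further models and adopted as an acceptability condition \cite{HNV,HSN,SOHN}.

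Two questions were left open in \cite{GNN}: how cracking is related to the theory of pulsations, and what happens to the cracking points at later times. They were raised again in \cite{Ratanpal} and \cite{CF}, respectively. Recent work still reads cracking as a tendency to instability whose dynamical meaning is undecided \cite{Fonseca}.

In this work we answer both questions for local perturbations of barotropic spheres, the second one in linear theory. We first determine the sign of the indicator of \cite{GNN} (Theorem~\ref{thm:ind}). We then replace the indicator by the exact force on a perturbed configuration that satisfies the Einstein constraints. All spheres crack and overturn under thin perturbations (Theorem~\ref{thm:thin}). The shells in which a sign change can be avoided count the growing modes (Theorem~\ref{thm:index}), so that it is the \emph{absence} of cracking that signals instability. Theorem~\ref{thm:fate} describes the later evolution.

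The tools are classical. We use momentarily static configurations, as in \cite{HTWW}, and the theory of disconjugate equations \cite{Polya,Coppel}. They apply at finite amplitude because the exact force obeys an identity of linear form, whose coefficients are controlled by the displaced mass alone.

Section~\ref{sec:crack} fixes the notation and treats the indicator. Section~\ref{sec:local} contains the exact theory, followed by isotropic and anisotropic examples. Section~\ref{sec:concl} collects our conclusions.

\section{Cracking of relativistic spheres}\label{sec:crack}

\subsection{The radial force}

Consider the metric
\begin{equation}
\dd s^2=e^{2\nu}\dd t^2-e^{2\lambda}\dd r^2-r^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad e^{-2\lambda}=1-\frac{2m}{r},
\end{equation}
and a fluid with energy density $\rho$, radial pressure $P$ and tangential pressure $P_\perp$. Put $\Delta=P_\perp-P$, $v^2=\dd P/\dd\rho$ and $v_\perp^2=\dd P_\perp/\dd\rho$. At an instant when the fluid is at rest, the field equations give, without approximation,
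\begin{equation}\label{constraints}
m'=4\pi r^2\rho,\qquad \nu'=\frac{m+4\pi r^3P}{r(r-2m)},\qquad (\rho+P)e^{2\lambda-2\nu}\,\ddot r=-\cR .
\end{equation}
Here $m(0)=0$, $\ddot r$ is the coordinate acceleration of a fluid element, and
\begin{equation}\label{force}
\cR=P'+(\rho+P)\frac{m+4\pi r^3P}{r(r-2m)}-\frac{2\Delta}{r}.
\end{equation}
Equilibrium means $\cR\equiv0$, and $\cR>0$ means inward acceleration. A configuration \emph{cracks} if $\cR(r_1)>0>\cR(r_2)$ for some $r_1<r_2$. It \emph{overturns} if $\cR(r_1)<0<\cR(r_2)$ for some $r_1<r_2$. In \cite{GNN} the two names are attached to the opposite signs of $\cR$; none of our results depends on this choice.

\subsection{The pointwise indicator}

Regard $\cR$ as a function of $(r,\rho,P,P_\perp,m,P')$. The scheme of \cite{GNN} assigns to each matter variable $X$ the variation $\delta X=(X'/\rho')\delta\rho$. This gives $\delta\cR=\tR\,\delta\rho$, where
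\begin{equation}\label{indicator}
\tR=\frac1{\rho'}\left(\frac{\partial\cR}{\partial\rho}\rho'+\frac{\partial\cR}{\partial P}P'+\frac{\partial\cR}{\partial P_\perp}P_\perp'+\frac{\partial\cR}{\partial m}m'+\frac{\partial\cR}{\partial P'}P''\right).
\end{equation}
A sign change of $\tR$ is then interpreted as cracking or overturning.

\begin{theorem}\label{thm:ind}
Consider a static sphere of radius $R$ with a regular centre and $P(R)=0$. Assume $\rho>0$, $\rho'<0$, $P\ge0$ and $2m<r$ on $(0,R)$. Put $x=m/r$ and $\varpi=P/\bar\rho$, where $\bar\rho=3m/(4\pi r^3)$. Then
\begin{align}
-r^2\rho'\,\tR&=2\Delta+\frac{(\rho+P)x}{(1-2x)^2}\big[3\varpi(1-4x)-2(1-x)\big]\label{cf1}\\
&=rP'+\frac{(\rho+P)x}{(1-2x)^2}\big[6\varpi(1-3x)-1\big].\label{cf2}
\end{align}
In particular:
\begin{enumerate}
\item[(a)] If $\Delta\le0$ and $P\le2\rho/3$, then $\tR<0$.
\item[(b)] If $P'\le0$ and $P\le\rho/6$, then $\tR<0$ for any anisotropy.
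\item[(c)] In an isotropic sphere, $\tR$ changes sign if and only if $3\varpi(1-4x)>2(1-x)$ somewhere. When $P/\rho$ is a nondecreasing function of $\rho$, this is equivalent to $P_c/\rho_c>2/3$ at the centre.
\end{enumerate}
Neither of the constants in (a) and (b) can be increased.
\end{theorem}

\begin{proof}
The total derivative of $\cR$ along the equilibrium vanishes. Hence the parenthesis in (\ref{indicator}) equals $-\partial\cR/\partial r$, and
\[
\frac{\partial\cR}{\partial r}=\frac{2\Delta}{r^2}+(\rho+P)\,\frac{4\pi r^3P(r-4m)-2m(r-m)}{r^2(r-2m)^2}.
\]
Since $4\pi r^2P=3x\varpi$, this is (\ref{cf1}). Substituting the equilibrium equation
\[
2\Delta=rP'+(\rho+P)\,\frac{x(1+3\varpi)}{1-2x}
\]
gives (\ref{cf2}).

The density decreases, so $0\le\varpi\le P/\rho$. Both brackets are affine in $\varpi$ and negative at $\varpi=0$. The first equals $-6x$ at $\varpi=2/3$, and the second equals $-3x$ at $\varpi=1/6$. This proves (a) and (b). The first bracket is negative near the surface and tends to $3P_c/\rho_c-2$ at the centre. Together with (a), this proves (c).

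The isotropic spheres with $P=\rho-\rho_s$, $\rho_s>0$, realize every ratio $P_c/\rho_c\in(2/3,1)$, so (a) is sharp. For (b), fix $\alpha>1/6$ and $8\pi\rho_cR^2<3$. With $s=r/R$, take
\[
\rho=\rho_c\big[1-\epsilon s^2-(1-\epsilon)s^4\big],\qquad P=\alpha\rho,
\]
and define $P_\perp$ by $\cR=0$. Near the centre, (\ref{cf2}) equals
\[
\rho_cs^2\Big[\tfrac{4\pi}{3}\rho_cR^2(1+\alpha)(6\alpha-1)-2\epsilon\alpha\Big]+O(s^4),
\]
which is positive for small $\epsilon>0$. Near the surface (\ref{cf2}) is negative.
\end{proof}

The proof also shows what $\tR$ measures. Writing $\delta\rho=\epsilon(r)\rho'$, the scheme sets $\delta P=\epsilon P'$ and $\delta P'=\epsilon P''$. When $P'<0$, these satisfy $\delta P'=(\delta P)'$ only if $\epsilon$ is constant. Thus $\tR$ describes a rigid translation of the profiles. To find the force due to a perturbation of compact support we must return to (\ref{constraints}) and (\ref{force}).

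\section{The exact effects of local density perturbations}\label{sec:local}

Let $\rho_0,m_0$ be an equilibrium with radius $R$, mass $M$ and surface density $\rho_s\ge0$. We require $\rho_0>\rho_s$ for $r<R$ and $2m_0<r$ on $(0,R]$. We write $f\lesssim g$ if $f\le\mathrm{const}\cdot g$, and $f\asymp g$ if also $g\lesssim f$. Our assumptions are as follows.
\begin{enumerate}
\item[(H1)] $P(\rho)$ and $P_\perp(\rho)$ are smooth for $\rho>\rho_s$, with $P(\rho_s)=0$ and $v^2>0$. The functions $v^2$, $v_\perp^2$ and $P_\perp/\rho$ are bounded.
\item[(H2)] $\rho_0$ is $C^1$ up to the centre, where $\Delta=0$ and $v_\perp^2\ge0$.
\item[(H3)] The surface is of one of two types.

\emph{Gaseous:} $\rho_s=0$ and, for some $n>0$, $v^2\asymp\rho^{1/n}$ and $v_\perp^2=O(v^2)$ as $\rho\to0$.

\emph{Liquid:} $\rho_s>0$, the equations of state extend smoothly across $\rho_s$ with $v^2>0$, and $P'(R)<0$. In this case we put $n=0$.
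\end{enumerate}
The bounds in (H1) hold, for example, when $0<v^2\le1$, $0\le v_\perp^2\le1$ and $|P_\perp|\le\rho$. Sections~\ref{sec:finite} and \ref{sec:thin} use only (H1).

\subsection{Local density perturbations of finite amplitude}\label{sec:finite}

A \emph{perturbation in the interior shell} $[a,b]\subset(0,R)$ is a nonzero $C^1$ function $\delta\rho$ supported in $[a,b]$, such that $\rho=\rho_0+\delta\rho>\rho_s$ and $2m<r$ on $(0,R)$. The fluid is at rest, $m$ is given by (\ref{constraints}), and the pressures follow from the equations of state. Define the change of mass and the \emph{displaced mass} by
\begin{equation}
\delta M=\int4\pi r^2\delta\rho\,\dd r,\qquad D=\int4\pi r^2|\delta\rho|\,\dd r .
\end{equation}
The perturbation is \emph{conservative} if $\delta M=0$. A small $D$ does not restrict the peak value of $\delta\rho$.

Introduce
\[
h(\rho)=\int_{\rho_s}^{\rho}\frac{v^2\,\dd\rho}{\rho+P},\qquad
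G(r,\rho,m)=\frac{m+4\pi r^3P}{r(r-2m)}-\frac{2\Delta}{r(\rho+P)} .
\]
The function $F=\cR/(\rho+P)=[h(\rho)]'+G$ has the sign of $\cR$. Put $\mu=m-m_0$ and $w=h(\rho)-h(\rho_0)$. Subtracting the equilibrium equations gives the exact identities
\begin{equation}\label{system}
\mu'=Aw,\qquad w'+Bw+C\mu=F,
\end{equation}
where
\begin{equation}
A=4\pi r^2\frac{\delta\rho}{w},\quad B=\frac{G(r,\rho,m_0)-G(r,\rho_0,m_0)}{w},\quad C=\frac{1+8\pi r^2P(\rho)}{(r-2m)(r-2m_0)} .
\end{equation}
Where $w=0$ the quotients are defined by their limits as $\rho\to\rho_0$. The coefficients are continuous, and $A,C>0$. In equilibrium they reduce to
\begin{equation}\label{coef0}
\begin{gathered}
A_0=\frac{4\pi r^2(\rho+P)}{v^2},\qquad C_0=\frac{1+8\pi r^2P}{(r-2m)^2},\\
B_0=4\pi re^{2\lambda}(\rho+P)+\frac{2}{rv^2}\left[v^2-v_\perp^2+\frac{(1+v^2)\Delta}{\rho+P}\right].
\end{gathered}
\end{equation}

For a given perturbation, consider the homogeneous system
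\begin{equation}\label{hom}
u'=Az,\qquad z'+Bz+Cu=0,
\end{equation}
and let $E=\exp\int B\,\dd r$. Direct differentiation gives
\begin{equation}\label{green}
\big[E\,(wu-z\mu)\big]'=EFu .
\end{equation}

\begin{lemma}\label{lem:coef}
Let $J\subset(0,R)$ be a compact interval. For all perturbations in $J$ with $D$ small enough,
\[
\int_J\big(|A-A_0|+|B-B_0|+|C-C_0|\big)\,\dd r\lesssim D,
\]
with a constant independent of the perturbation.
\end{lemma}

\begin{proof}
Since $|\mu|\le D$, the factor $r-2m$ stays away from zero. As $P$ is Lipschitz, $|C-C_0|\lesssim|\mu|+|\delta\rho|$.

Fix a small $\epsilon_0>0$. Where $|\delta\rho|\le\epsilon_0$, the functions $A$ and $B$ are ratios of smooth difference quotients in $\rho$, and the denominator $w/\delta\rho$ is bounded below. Hence $|A-A_0|+|B-B_0|\lesssim|\delta\rho|$ there. Where $|\delta\rho|>\epsilon_0$, the strict monotonicity of $h$ bounds $|w|$ from below, and by (H1) the numerators of $A$ and $B$ are $O(1+|\delta\rho|)$. The same estimate follows. Integration over $J$ completes the proof.
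\end{proof}

By Gronwall's inequality, the solutions of (\ref{hom}) therefore converge uniformly to those of the equilibrium system as $D\to0$.

The system (\ref{hom}) is \emph{disconjugate} on $[a,b]$ if no nontrivial solution has two zeros of $u$ there. The next lemma is a classical argument \cite{Polya,Coppel} applied to (\ref{system}).

\begin{lemma}\label{lem:sign}
If (\ref{hom}) is disconjugate on $[a,b]$ for a conservative perturbation in $[a,b]$, then this perturbation produces both cracking and overturning.
\end{lemma}

\begin{proof}
Otherwise there is $c\in[a,b]$ such that $(r-c)F$ does not change sign on $[a,b]$. Take the solution with $(u,z)(c)=(0,1)$. By disconjugacy, $u$ has the sign of $r-c$. Both $\mu$ and $w$ vanish at $a$ and $b$, so (\ref{green}) gives $\int_a^bEFu\,\dd r=0$. Hence $F\equiv0$. Then (\ref{system}) gives $\mu\equiv w\equiv0$, a contradiction.
\end{proof}

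\subsection{Density perturbations on thin shells}\label{sec:thin}

The regime considered in \cite{GNN} is $b-a\ll R$. In this regime every model cracks.

\begin{theorem}\label{thm:thin}
Assume (H1), and let $J\subset(0,R)$ be a compact interval. There are $\ell,\eta>0$ such that every perturbation in a shell $[a,b]\subset J$, with $b-a\le\ell$ and $\delta M\le\eta$, produces both cracking and overturning. No bound on $\delta\rho$ or on its gradient is required.
\end{theorem}

\begin{proof}
Since $\delta\rho\ge-\rho_0$,
\[
D\le\delta M+2\big[m_0(b)-m_0(a)\big].
\]
By Lemma~\ref{lem:coef}, $\int_a^b(|A|+|B|+|C|)\,\dd r$ is as small as we wish once $\ell$ and $\eta$ are small. For every $c\in[a,b]$, the solution with $(u,z)(c)=(0,1)$ then has $z>0$ on $[a,b]$, so $u$ is strictly increasing. If $\delta M=0$, Lemma~\ref{lem:sign} applies.

Suppose $\delta M>0$. If there were no cracking within $[a,b]$, we could choose $c$ with $(r-c)F\ge0$ there. Then (\ref{green}) would give
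\[
0\le\int_a^bEFu\,\dd r=-E(b)\,z(b)\,\delta M<0 .
\]
So $F$ is positive and later negative within the shell. For $r>b$ we have $F=C\,\delta M>0$, so there is also overturning. If $\delta M<0$, the same argument applies with the signs reversed.
\end{proof}

\subsection{Cracking and radial pulsations}\label{sec:puls}

From now on we assume (H1)--(H3). For a small radial displacement $\xi(t,r)$, the $tr$ field equation gives $\mu=-4\pi r^2(\rho+P)\xi$. The velocity enters (\ref{constraints}) only at second order. To first order, (\ref{constraints}) and (\ref{system}) therefore give the pulsation equation
\begin{equation}\label{puls}
\ddot\mu=-L\mu=\frac{E_0}{W}F,\qquad L\mu=-\frac{(p\mu')'+q\mu}{W},
\end{equation}
where $E_0=\exp\int B_0\,\dd r$ and
\[
p=\frac{E_0}{A_0},\qquad q=E_0C_0,\qquad W=\frac{E_0\,e^{2\lambda-2\nu}}{4\pi r^2(\rho+P)} .
\]
For isotropic matter $E_0=e^{\nu+\lambda}$, and (\ref{puls}) is Chandrasekhar's equation written for $\mu$.

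We impose $\mu(0)=0$, so that no point mass appears. At a gaseous surface, conservation of $M$ gives $\mu(R)=0$. At a liquid surface the Lagrangian variation of $P$ vanishes, which reads
\begin{equation}\label{robin}
w+k_0\mu=0\ \text{ at } r=R,\qquad k_0=-\frac{P'(R)}{4\pi R^2\rho_s^2}>0 .
\end{equation}
Accordingly, $L$ is the self-adjoint operator on $L^2(W\dd r)$ defined by the form
\begin{equation}
Q[\mu]=\int_0^R\big(p\mu'^2-q\mu^2\big)\dd r+\beta\mu(R)^2 .
\end{equation}
Here $\beta=k_0E_0(R)$ for a liquid, and the last term is absent for a gas. The form domain consists of the functions with $\int p\mu'^2\dd r<\infty$ that vanish at the centre and, for a gas, at the surface.

We check that $L$ has discrete spectrum. Let $\kappa=2(1-v_\perp^2/v^2)|_{r=0}\le2$. Near the centre $B_0=\kappa/r+O(1)$, so $p\asymp q\asymp W\asymp r^{\kappa-2}$. Near a gaseous surface, $[h(\rho_0)]'$ tends to $-M/[R(R-2M)]$ and $h\asymp\rho^{1/n}$. Hence $\rho_0\asymp(R-r)^n$, $B_0$ is bounded, and
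\[
p\asymp(R-r)^{1-n},\qquad W\asymp(R-r)^{-n},\qquad q\asymp1 .
\]
A liquid surface is a regular endpoint. Put $\psi=r^{3-\kappa}(R-r)^n$. These estimates and the Cauchy--Schwarz inequality give
\begin{equation}\label{weights}
W\psi\lesssim1,\qquad q\lesssim W,\qquad \mu(r)^2\lesssim\psi(r)\int_0^Rp\mu'^2\,\dd r .
\end{equation}
Thus $Q$ is closed and bounded below. Its domain embeds compactly in $L^2(W\dd r)$, by the Arzel\`a--Ascoli theorem and dominated convergence.

So $L$ has orthonormal eigenfunctions $\phi_j$ with eigenvalues $\omega_1^2<\omega_2^2\le\cdots\to\infty$. As usual, the lowest eigenvalue is simple and $\phi_1>0$ on $(0,R)$. Let $N$ be the number of negative eigenvalues, that is, of growing modes. We call the sphere \emph{stable} if $N=0$.

The variable $y=\int_0^r\dd r/p$ has a finite range $[0,Y]$, and $\int p\mu'^2\dd r=\int\mu_y^2\,\dd y$. Functions that vanish near the centre, and near a gaseous surface, are therefore dense in the form domain.

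For a liquid we also need \emph{surface shells} $[a,R]$, with $a>0$. A conservative perturbation in such a shell is a $C^1$ profile $\rho$, different from the equilibrium, which equals $\rho_0$ for $r\le a$, has $2m<r$, and first reaches $\rho_s$ at a radius $\tilde R$ with $m(\tilde R)=M$. We continue the equilibrium solution slightly beyond $R$ and set
\[
D=|\tilde R-R|+\int_a^{\tilde R}4\pi r^2|\delta\rho|\,\dd r .
\]
For small $D$, (\ref{system}) and Lemma~\ref{lem:coef} hold on $[a,\tilde R]$ with the same proofs. At $\tilde R$ we have exactly
\begin{equation}\label{robinexact}
w+k\mu=0,\qquad k=-\frac{h(\rho_0(R))-h(\rho_0(\tilde R))}{m_0(R)-m_0(\tilde R)},
\end{equation}
and $k\to k_0$ as $D\to0$. If $\tilde R=R$ we take $k=k_0$.

Call a shell \emph{coherent} if it carries conservative perturbations, with arbitrarily small $D$, whose exact force neither cracks nor overturns the sphere. Let $\Lambda(I)$ be the lowest eigenvalue of (\ref{puls}) on the shell $I$, with $\mu=0$ at interior endpoints and (\ref{robin}) at $R$.

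\begin{theorem}\label{thm:index}
The number $N$ of growing radial modes equals the largest number of pairwise disjoint coherent shells. In particular, the sphere is stable if and only if, in each shell, every conservative perturbation with small enough $D$ produces cracking or overturning. More precisely:
\begin{enumerate}
\item[(a)] If $\Lambda(I)>0$, the force changes sign for every conservative perturbation in $I$ with small enough $D$. If $I$ is interior, both cracking and overturning occur.
\item[(b)] If $\Lambda(I)<0$, then $I$ carries arbitrarily small smooth conservative perturbations with $\cR\ge0$ everywhere, and others with $\cR\le0$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
On a shell, the Sturm--Liouville problem is regular, and we use the following standard facts. The eigenvalue $\Lambda$ is continuous in the interior endpoints and strictly decreases when they are moved so as to enlarge the shell. The $j$th eigenfunction has $j$ nodal intervals. Let $u_*$ be a nontrivial solution of the equilibrium system (\ref{hom}) that obeys the boundary condition at the outer end of $I$. If $\Lambda(I)>0$, then $u_*$ has no zero elsewhere in $I$. If $\Lambda(I)<0$, it changes sign in the interior of $I$.

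\emph{Proof of (a).} Let $I=[a,b]$ be interior, with $u_*>0$ on $[a,b)$. Adding a small multiple of a solution that is positive at $b$ gives a solution positive on all of $I$. By Lemma~\ref{lem:coef}, the perturbed system also has a positive solution when $D$ is small. It is then disconjugate by Sturm's separation theorem, and Lemma~\ref{lem:sign} applies.

For a surface shell, take the solution of the perturbed system with $(u,z)(\tilde R)=(1,-k)$. By Lemma~\ref{lem:coef}, $u>0$ on $[a,\tilde R]$ when $D$ is small. Equations (\ref{green}) and (\ref{robinexact}) give $\int EFu\,\dd r=0$. Since $F\not\equiv0$, it changes sign.

\emph{Proof of (b).} We prescribe the force and solve for the density. Let $f_i\ge0$ be smooth bumps with disjoint supports in the interior of $I$. Solve
\begin{equation}\label{forced}
m'=4\pi r^2\rho,\qquad [h(\rho)]'+G(r,\rho,m)=\sum_ic_if_i
\end{equation}
outward from the equilibrium data at $a$. For small $c=(c_i)$ the solution exists across the shell and depends smoothly on $c$.

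Let $I=[a,b]$ be interior, and let $U=(u_1,u_2)$ consist of two independent solutions of the equilibrium system. Their Wronskian does not vanish, so the polar angle of $U$ is strictly monotone. It changes by $\pi$ between consecutive zeros of $u_*$, and hence by more than $\pi$ across $(a,b)$. We can therefore choose three points $r_i\in(a,b)$ such that the origin is interior to the triangle with vertices $U(r_i)$.

Take three narrow bumps at these points. The vectors $V_i=\int E_0f_iU\,\dd r$ span the plane, and $\sum c_i^0V_i=0$ for some $c^0$ with all $c_i^0>0$. Put $\Phi(c)=(\mu(b),w(b))$, so that $\Phi(0)=0$. By (\ref{green}), the differential of $\Phi$ at $0$ is $c\mapsto\sum c_iV_i$ followed by an invertible matrix. The implicit function theorem gives a curve
\begin{equation}\label{curve}
c=\epsilon\,c^0+O(\epsilon^2)
\end{equation}
on which $\Phi=0$. By uniqueness for (\ref{forced}), the corresponding profiles agree with $\rho_0$ near both $a$ and $b$. For small $\epsilon\ne0$ they are smooth conservative perturbations, and $F=\sum c_if_i$ satisfies $\epsilon F\ge0$ everywhere.

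For a surface shell, normalize $u_*(R)=1$ and take two bumps for which the numbers $V_i=\int E_0f_iu_*\,\dd r$ have opposite signs. Since $\rho_0'(R)<0$, the solution of (\ref{forced}) reaches $\rho_s$ at a radius $\tilde R(c)$ that is smooth in $c$. By (\ref{green}), the differential of $\Phi(c)=m(\tilde R)-M$ at $0$ is
\[
\mu(R)+\frac{w(R)}{k_0}=\frac1\beta\sum_ic_iV_i .
\]
Its kernel is spanned by a vector $c^0$ with positive entries, and we conclude by (\ref{curve}) as before.

\emph{The count.} By (a), a coherent shell has $\Lambda\le0$. Given $j$ disjoint shells with $\Lambda\le0$, enlarge them slightly so that they remain disjoint and have $\Lambda<0$. Their lowest eigenfunctions, extended by zero, span a $j$-dimensional space on which $Q$ is negative definite. Hence $j\le N$.

Conversely, let $N\ge1$. By the density statement above, the problem on some shell has $N$ negative eigenvalues. Each of the $N$ nodal intervals of its $N$th eigenfunction has $\Lambda<0$. Shrink them slightly at their interior endpoints. They become disjoint shells with $\Lambda<0$, and these are coherent by (b).
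\end{proof}

The count also shows that every shell of a stable sphere has $\Lambda>0$.

\subsection{Evolution of the cracking points}

We now follow a conservative local perturbation under the linear equation (\ref{puls}). The initial data are
\[
\mu(0,\cdot)=\sum_j a_j\phi_j\in C_c^\infty(0,R)\setminus\{0\},\qquad \dot\mu(0,\cdot)=0 .
\]

\begin{theorem}\label{thm:fate}
\leavevmode
\begin{enumerate}
\item[(a)] If $N=0$, there are times $t_i\to\infty$ such that $F(t_i,\cdot)\to F(0,\cdot)$ locally uniformly. Both cracking and overturning recur at arbitrarily late times.
\item[(b)] If $N\ge1$ and $a_1\ne0$, there is a time after which $F$ has no zero in the whole of $(0,R)$.
\item[(c)] If $a_1=0$, then $F(t,\cdot)$ changes sign whenever it is not identically zero.
\end{enumerate}
\end{theorem}

For (b) we must exclude cracking points that survive near the centre or the surface. We do so by comparison with the ground state, in the spirit of \cite{DaviesSimon}. Let $\|\cdot\|$ denote the norm of $L^2(W\dd r)$.

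\begin{lemma}\label{lem:ground}
There is an integer $l$ such that $|f|\lesssim(\|f\|+\|L^lf\|)\,\psi$ for all $f$ in the domain of $L^l$. Moreover, $\phi_1\asymp\psi$ on $(0,R)$.
\end{lemma}

\begin{proof}
The Green function $\mathcal G$ of $-(p\mu')'$ with our boundary conditions is
\[
\frac{y_<(Y-y_>)}{Y}\quad\text{(gas)},\qquad \frac{y_<\,[1+\beta(Y-y_>)]}{1+\beta Y}\quad\text{(liquid)}.
\]
In both cases $0\le\mathcal G(r,s)\lesssim\min\{\psi(r),\psi(s)\}$. For $f$ in the domain of $L$,
\[
f(r)=\int_0^R\mathcal G(r,s)\,\big(WLf+qf\big)(s)\,\dd s .
\]
By (\ref{weights}), $W\psi^{1-\epsilon}$ is integrable for some $\epsilon>0$. Suppose $|f|+|Lf|\lesssim\psi^\theta$, and put $\theta'=\min\{1,\theta+\epsilon\}$. The bound $\mathcal G\lesssim\psi(r)^{\theta'}\psi(s)^{1-\theta'}$ then gives $|f|\lesssim\psi^{\theta'}$.

Normalize $\|f\|+\|L^lf\|=1$. By (\ref{weights}), the functions $f,Lf,\dots,L^{l-1}f$ are all $O(\psi^{1/2})$. Each application of the preceding step improves the exponent and uses one power of $L$. For large $l$ we reach $|f|\lesssim\psi$.

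In particular $\phi_1\lesssim\psi$, and so $|(p\phi_1')'|\lesssim W\phi_1\lesssim\phi_1/\psi\lesssim1$. Thus $p\phi_1'$ has a finite limit at the centre. Suppose the limit is zero, and put $S=\sup_{r<\delta}\phi_1/\psi$. Two integrations give $S\lesssim\delta S$. Then $S=0$ for small $\delta$, which is impossible. Hence $\phi_1\asymp y\asymp\psi$ near the centre. The same argument works at a gaseous surface. At a liquid surface, $\phi_1(R)=0$ and (\ref{robin}) would force $\phi_1\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fate}]
The data lie in the domain of every power of $L$, and
\begin{equation}\label{series}
\frac{E_0}{W}F(t,\cdot)=-\sum_j\omega_j^2\,a_j\cos(\omega_jt)\,\phi_j .
\end{equation}

If $N=0$, every $\omega_j$ is real. By Lemma~\ref{lem:ground}, the series divided by $\psi$ converges uniformly in $(t,r)$. Dirichlet's simultaneous approximation theorem gives $t_i\to\infty$ with $\cos(\omega_jt_i)\to1$ for each $j$, which proves the convergence in (a). Every shell has $\Lambda>0$, so the proof of Lemma~\ref{lem:sign}, with the equilibrium coefficients, shows that $F(0,\cdot)$ both cracks and overturns. The same is then true of $F(t_i,\cdot)$ for large $i$.

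For (b), write $\omega_1^2=-\sigma^2$ with $\sigma>0$, and let $\sigma_2=\sqrt{\max\{0,-\omega_2^2\}}<\sigma$. Applying Lemma~\ref{lem:ground} to the terms $j\ge2$ of (\ref{series}) gives
\[
\frac{E_0}{W}F(t,r)=\phi_1(r)\Big[\sigma^2a_1\cosh\sigma t+O(e^{\sigma_2t})\Big],
\]
uniformly on $(0,R)$. The bracket is nonzero for large $t$.

Finally, if $a_1=0$, then $\int E_0F\phi_1\,\dd r=0$ at all times. This proves (c).
\end{proof}

By (c), in an unstable sphere every such perturbation whose initial force has one sign excites the fastest growing mode.

\subsection{Examples of isotropic spheres}

\subsubsection{Mehra model}

Mehra's sphere \cite{Mehra} is the isotropic equilibrium with $\rho=\rho_c(1-s^2)$, where $s=r/R$. A sign change of $\tR$ was reported in \cite{GNN} for $2M/R=0.2$. For $2M/R\le1/5$ we have $4\pi\rho_cR^2\le3/4$ and $x\le5/48$. As long as $\Pi=P/\rho_c\le1/5$, the equilibrium equation gives
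\[
-\frac{\dd\Pi}{\dd s}=4\pi\rho_cR^2\,\frac{s\,(1-s^2+\Pi)\left(\frac13-\frac{s^2}{5}+\Pi\right)}{1-2x}\le\frac{48}{95}\,s\left(\frac65-s^2\right).
\]
Integrating inward from $\Pi(1)=0$ gives $\Pi\le84/475<1/5$, so the bound persists up to the centre. Since $\bar\rho\ge2\rho_c/5$, we get $\varpi<1/2$, and (\ref{cf1}) gives $\tR<0$ throughout. The reported sign change therefore does not occur for this equilibrium. This agrees with the later numerical findings of \cite{HNV}.

\subsubsection{Isotropic polytropes}

For a bounded sphere with $P=K\rho^{1+1/n}$, $n>0$, Theorem~\ref{thm:ind}(c) shows that $\tR$ changes sign if and only if $\alpha=P_c/\rho_c>2/3$. The threshold does not depend on $n$.

The sign changes displayed in \cite{GNN} for $\alpha=0.1$, $0.3$ and $0.4$ were computed with $K_1=K\rho_c^{1/n}$ held at $0.2$. The definitions, however, require $K_1=\alpha$. The one curve that meets this requirement, $\alpha=0.2$, is the one found there to have no sign change. The conclusion of \cite{GNN} that $\tR$ can change sign in an isotropic sphere remains true, but it requires $P/\rho>2/3$ somewhere.

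\subsection{Examples of anisotropic spheres}

The Gokhroo--Mehra model \cite{GM} examined in \cite{GNN} has
\[
\rho=\rho_c(1-Ks^2),\qquad P=\gamma\rho_c(1-2x)(1-s^2),\qquad K=\frac{3}{56\pi},\quad\gamma=\frac K4 .
\]
Here $x$ increases outward, so $P'<0$, and $P/\rho\le\gamma/(1-K)<1/6$. Theorem~\ref{thm:ind}(b) thus proves the absence of sign changes of $\tR$ observed there.

The model nevertheless cracks. Both pressures are smooth functions of $s^2$, and hence of $\rho$, with $v^2>0$. For any extension of these equations of state that obeys (H1), Theorem~\ref{thm:thin} gives cracking and overturning in all sufficiently thin shells.

The same holds for spheres that obey (H1) and the condition $-1\le v_\perp^2-v^2\le0$ of \cite{AHN}. That condition was derived for constant perturbations, and it does not prevent cracking under local ones.

\section{Remarks and conclusions}\label{sec:concl}

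The conclusion of \cite{GNN} was that some isotropic and anisotropic spheres can crack under local density perturbations. With the Einstein constraints imposed, we have shown that all of them do, under every conservative perturbation of a sufficiently thin shell and at any amplitude. The mere occurrence of such a crack therefore cannot distinguish acceptable models from unacceptable ones. The pointwise indicator is a different quantity, whose sign is given by the algebraic formulas (\ref{cf1}) and (\ref{cf2}).

The dynamical information lies in whether a sign change can be avoided. Small conservative local perturbations can accelerate the matter in a single direction exactly when the sphere is unstable. The largest number of disjoint shells in which this is possible is the number of growing modes. The linear evolution agrees with this: cracks recur in a stable sphere, while in an unstable one the fundamental mode, once excited, removes them all.

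Theorems~\ref{thm:thin} and \ref{thm:index} concern the exact nonlinear force at the initial instant, whereas Theorem~\ref{thm:fate} belongs to linear theory. All perturbations are spherical and obey the same barotropic relations as the equilibrium. Herrera's original setting, in which density and anisotropy vary independently, is not covered. When $v_\perp^2\ne v^2$ at the centre, the barotropic relations give $\xi\asymp r^{1-\kappa}$ for the fundamental mode, so the modes are in general not smooth there; $N$ then refers to the boundary condition $\mu(0)=0$. The evolution of cracking points beyond the linear regime remains open.

\end{document}
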